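\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\E}{E}
\newcommand{\fSi}{\boldsymbol{\Sigma}}
\newcommand{\fDe}{\boldsymbol{\Delta}}
\newcommand{\fXi}{\boldsymbol{\Xi}}
\newcommand{\fD}{\mathbf{D}}
\newcommand{\fF}{\mathbf{F}}
\newcommand{\fI}{\mathbf{I}}
\newcommand{\fP}{\mathbf{P}}
\newcommand{\fQ}{\mathbf{Q}}
\newcommand{\fR}{\mathbf{R}}
\newcommand{\fg}{\mathbf{g}}
\newcommand{\fh}{\mathbf{h}}
\newcommand{\fq}{\mathbf{q}}
\newcommand{\fu}{\mathbf{u}}
\newcommand{\fv}{\mathbf{v}}
\newcommand{\fx}{\mathbf{x}}
\newcommand{\fy}{\mathbf{y}}
\newcommand{\fz}{\mathbf{z}}
\newcommand{\lam}{\lambda}
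\newcommand{\om}{\omega}
\newcommand{\wh}{\widehat}
\newcommand{\mT}{\mathrm{T}}
\newcommand{\pc}{\stackrel{p}{\longrightarrow}}
\newcommand{\wk}{\stackrel{\mathcal D}{\longrightarrow}}

\title{\bf A second-moment proof of the two-sample limit theorem for principal eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two-sample limit theorem of Fan, Li, Xia and Zheng for principal eigenvectors in large factor models, with no additional assumption and no random matrix theory. To first order, the error of a sample eigenvector is linear in variables that are independent once a single factor is held fixed. One variance bound then accounts for all non-principal directions of both samples, and Lyapunov's central limit theorem gives the limit. The same argument yields their one-sample eigenvector theorem. We also derive their eigenvalue results from it.
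\end{abstract}

\section{Introduction}\label{sec:intro}

Factor models explain the co-movement of many economic or financial series by a few common variables, and are usually fitted by principal component analysis (PCA); see \cite{Bai03}. With $N$ series observed at $T$ dates, the model is
\[
\fy_t=\mathbf B\mathbf f_t+\boldsymbol\varepsilon_t,\qquad t=1,\ldots,T,
\]
where $\mathbf f_t$ contains $r$ latent factors. When the factors are strong, the covariance matrix $\fSi$ of $\fy_t$ has $r$ \emph{principal} eigenvalues $\lam_1,\ldots,\lam_r$ of order $N$, with eigenvectors $\fv_1,\ldots,\fv_r$, and its other eigenvalues are bounded.

A test for a break in $\mathbf B$, such as that of \cite{BE11}, does not tell whether a factor has changed in strength or in direction. To separate these possibilities, \cite{FLXZ} compare two periods through three null hypotheses for each $k\le r$:
\begin{enumerate}[(i)]
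\item $H_0^{(I,k)}$: $\lam_k^{(1)}=\lam_k^{(2)}$;
\item $H_0^{(II,k)}$: $\lam_k^{(1)}/\tr\fSi^{(1)}=\lam_k^{(2)}/\tr\fSi^{(2)}$;
\item $H_0^{(III,k)}$: $|\langle\fv_k^{(1)},\fv_k^{(2)}\rangle|=1$.
\end{enumerate}
Their main result, Theorem~\ref{thm:main} below, is the null distribution of a statistic for (iii). Their proof eliminates the non-principal block by a Schur complement and expands the resulting random resolvents. It draws on the limiting spectral distribution \citep{SB95}, a bound on the largest sample eigenvalue \citep{BS10}, central limit theorems (CLTs) for random sesquilinear forms \citep{BY08,WSY14}, and a CLT for linear spectral statistics \citep{ZBY15}. The inner product of the two sample eigenvectors is then split into four blocks, which are analyzed in turn.

In this paper, we prove the theorem without any of these tools. There are three steps.
\begin{enumerate}[1.]
\item For unit vectors, $2(1-\langle\mathbf a,\mathbf b\rangle)=\|\mathbf a-\mathbf b\|^2$, so each sample eigenvector is needed only to first order. Because $\tr\fSi$ is of the same order as the principal eigenvalue gaps, the crude Frobenius bound on the covariance error is enough to linearize.
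\item Given the time series of the $k$th principal component, the $N-1$ coordinates of the linear term are independent. The two-sample statistic is therefore, up to a negligible error and its centering, a single quadratic form in conditionally independent variables.
\item By one variance bound, the part of this form that involves any non-principal direction can be replaced by its mean, which the centering cancels. Only $2(r-1)$ variables remain, and the classical CLT applies to them.
\end{enumerate}

These ingredients have a long history. First-order expansions in PCA go back to \cite{And63} and \cite{DPR82}, and \cite{BHK09} use them to test equality of eigenfunctions in two samples. For Gaussian data, \cite{KL17a,KL17b} control the expansion by the effective rank $\tr\fSi/\|\fSi\|$, exploit the independence of one principal component from the rest, and study the inner product of eigenvectors from independent samples. The normalized variables that we use in step 2 appear in the one-factor Gaussian analysis of \cite{Nad08}. Other results on spiked models include \cite{WF17}, \cite{CHP20} and \cite{BDWW22}. Recently, \cite{DLH26} have treated growing effective rank and vanishing gaps by a Schur complement reduction under eighth moments.

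The work closest in method is \cite{XWF26}, on two-sample tests in elliptical factor models. They also linearize the eigenvector, write the two-sample discrepancy as a squared distance between estimation errors, and center out the non-principal directions, so we claim no novelty for this outline. There are two differences. First, their theorems concern a cross-fitted, orthogonalized Tyler-type estimator and rest on a preliminary expansion of that estimator; they do not contain Theorem~\ref{thm:main}. Second, their linear term is a function of uniform points on a sphere, whereas here the distributions are arbitrary subject to four bounded moments. Our contribution is to show that, in this generality, steps 1--3 replace the whole random matrix argument, with no separate analysis of the cross terms between the samples.

Section~\ref{sec:setting} lists the assumptions, and Sections~\ref{sec:one} and~\ref{sec:two} state the results. They are those of \cite{FLXZ} and are numbered as in the arXiv version of May 2024, to which all our comparisons refer; numerical and empirical studies can be found there. The proofs follow the conclusion. The entire proof of Theorem~\ref{thm:main} is in Sections S1--S3.

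\textit{Notation}: $\mathbf a[j]$ is the $j$th entry of a vector, $\|\cdot\|$ is the Euclidean or spectral norm, and $\|\cdot\|_F$ is the Frobenius norm. For vectors, $O_p$ and $o_p$ refer to the Euclidean norm. The arrows $\pc$ and $\wk$ mean convergence in probability and in law as $N\to\infty$.

\section{Setting and Assumptions}\label{sec:setting}

Let $\fSi=\sum_{j=1}^N\lam_j\fv_j\fv_j^\mT$, with $\lam_1\ge\cdots\ge\lam_N\ge0$ and orthonormal $\fv_j$. These objects, and the distribution of the data, may depend on $N$.

\medskip
\noindent{\bf Assumption A:} For a fixed integer $r>1$, we have $\lam_k/N\to\theta_k$ for $k\le r$, where $\infty>\theta_1>\cdots>\theta_r>0$. Moreover, $\lam_{r+1}\le C_0$ for a constant $C_0$.

\begin{rmk}
\cite{FLXZ} also require the empirical distribution of $\lam_{r+1},\ldots,\lam_N$ to converge. We shall not need this.
\end{rmk}

\noindent{\bf Assumption B:} We observe $\fy_t=\sum_{j=1}^N\sqrt{\lam_j}\,\fz_t[j]\,\fv_j$, $t=1,\ldots,T$. The vectors $\fz_t$ are i.i.d., and their entries are independent, with mean zero, variance one and fourth moment at most a constant $K$.

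\medskip
\noindent{\bf Assumption C:} $N/T\to\rho\in(0,\infty)$.

\medskip
The eigenvector results use only Assumptions A--C. In the eigenvalue results, fourth moments appear in the limit, and we make the following condition explicit.

\medskip
\noindent{\bf Assumption D:} For $k\le r$, the variables $\fz_1[k]^4$ are uniformly integrable as $N$ varies, and $\E\fz_1[k]^4-1\to\sigma_k^2$.

\begin{rmk}
Assumption D is automatic if the laws of $\fz_1[1],\ldots,\fz_1[r]$ do not depend on $N$. This is how we read the eigenvalue theorems of \cite{FLXZ}, where $\E\fz_1[k]^4-1$ is itself the limiting variance. If the laws may vary, some such condition is necessary; see Remark~\ref{rmk:D}.
\end{rmk}

\section{One-sample Asymptotics}\label{sec:one}

Let $\wh\lam_1\ge\cdots\ge\wh\lam_N$ and $\wh\fv_1,\ldots,\wh\fv_N$ be the eigenvalues and unit eigenvectors of $\wh\fSi=T^{-1}\sum_t\fy_t\fy_t^\mT$, with signs chosen so that $\langle\wh\fv_j,\fv_j\rangle\ge0$. Throughout, $k\le r$ is fixed.

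\begin{thm}\label{thm:value}
Under Assumptions A--D,
\[
\sqrt T\,\big(\wh\lam_j/\lam_j-1\big)_{j\le r}\wk N\big(0,\diag(\sigma_1^2,\ldots,\sigma_r^2)\big),
\qquad
\wh\sigma_k^2:=\frac1{T\wh\lam_k^2}\sum_{t=1}^T(\wh\fv_k^\mT\fy_t)^4-1\pc\sigma_k^2 .
\]
\end{thm}

\begin{thm}\label{thm:ratio}
Put $\tau_k=\tr\fSi-\lam_k$ and $\wh\tau_k=\tr\wh\fSi-\wh\lam_k$. Under Assumptions A--D, if $\sigma_1,\ldots,\sigma_r$ are not all zero, then
\[
\frac{\sqrt T}{\wh\sigma_{-k}}\bigg(\frac{\wh\lam_k}{\wh\tau_k}-\frac{\lam_k}{\tau_k}\bigg)\wk N(0,1),
\qquad\text{where}\quad
\wh\sigma_{-k}^2=\frac{\wh\lam_k^2}{\wh\tau_k^2}\bigg(\wh\sigma_k^2+\sum_{j\le r,\,j\ne k}\frac{\wh\lam_j^2\wh\sigma_j^2}{\wh\tau_k^2}\bigg).
\]
\end{thm}

\begin{thm}\label{thm:vector}
Put $\om_{kj}=\theta_k\theta_j/(\theta_k-\theta_j)^2$, and let $Z_1,\ldots,Z_r$ be independent $N(0,1)$ variables. Under Assumptions A--C,
\[
T\big(1-\langle\fv_k,\wh\fv_k\rangle^2\big)-\frac1{\wh\lam_k}\sum_{j>r}\frac{\wh\lam_j}{(1-\wh\lam_j/\wh\lam_k)^2}
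\wk\sum_{j\le r,\,j\ne k}\om_{kj}Z_j^2,
\]
and $\wh\om_{kj}:=\wh\lam_k\wh\lam_j/(\wh\lam_k-\wh\lam_j)^2\pc\om_{kj}$ for $j\le r$, $j\ne k$.
\end{thm}

\begin{rmk}
Our proof of Theorem~\ref{thm:vector} uses Assumption C only through $T\to\infty$. The theorem thus holds whatever the relative growth of $N$ and $T$.
\end{rmk}

\section{Two-sample Tests}\label{sec:two}

Consider two independent samples of sizes $T_1$ and $T_2$, with the same $N$ and $r$. A superscript $(i)$ marks the quantities of sample $i$. Each assumption is now imposed on both samples, with $N/T_i\to\rho_i$.

\subsection{Testing equality of principal eigenvalues}

\begin{thm}\label{thm:testvalue}
Under $H_0^{(I,k)}$ and Assumptions A--D, if $\sigma_k^{(1)}$ and $\sigma_k^{(2)}$ are not both zero, then
\[
T_{\lam k}:=\frac{\wh\lam_k^{(1)}/\wh\lam_k^{(2)}-1}{\big\{(\wh\sigma_k^{(1)})^2/T_1+(\wh\sigma_k^{(2)})^2/T_2\big\}^{1/2}}\wk N(0,1).
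\]
\end{thm}

\subsection{Testing equality of eigenvalue ratios}

\begin{thm}\label{thm:testratio}
Under $H_0^{(II,k)}$ and Assumptions A--D, if the $\sigma_j^{(i)}$ are not all zero, then
\[
T_{ek}:=\frac{\wh\lam_k^{(1)}/\wh\tau_k^{(1)}-\wh\lam_k^{(2)}/\wh\tau_k^{(2)}}{\big\{(\wh\sigma_{-k}^{(1)})^2/T_1+(\wh\sigma_{-k}^{(2)})^2/T_2\big\}^{1/2}}\wk N(0,1).
\]
\end{thm}

The conditions on the $\sigma$'s in Theorems~\ref{thm:ratio}, \ref{thm:testvalue} and~\ref{thm:testratio} say only that the limiting variance by which one divides is not zero.

\subsection{Testing equality of principal eigenvectors}

The statistic of \cite{FLXZ} for the third hypothesis is
\begin{equation}\label{eq:stat}
T_{vk}=2N\Big(1-\big|\langle\wh\fv_k^{(1)},\wh\fv_k^{(2)}\rangle\big|\Big)-\sum_{i=1}^2\frac{N^2}{T_i(N-r)\wh\lam_k^{(i)}}\sum_{j>r}\wh\lam_j^{(i)} .
\end{equation}

\begin{thm}[Main theorem]\label{thm:main}
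Let $H_0^{(III,k)}$ and Assumptions A--C hold, and suppose that the matrix $(\langle\fv_j^{(1)},\fv_\ell^{(2)}\rangle)_{j,\ell\le r}$ has a limit $\fXi$. Write $\fXi_{-k}$ for $\fXi$ without its $k$th row and column. Then
\[
T_{vk}\wk\fq_k^\mT\begin{pmatrix}\fI_{r-1}&-\fXi_{-k}\\-\fXi_{-k}^\mT&\fI_{r-1}\end{pmatrix}\fq_k,
\qquad\fq_k\sim N(0,\fD_k),
\]
where
\[
\fD_k=\diag\Big((\rho_1\om_{kj}^{(1)})_{j\le r,\,j\ne k},\ (\rho_2\om_{kj}^{(2)})_{j\le r,\,j\ne k}\Big).
\]
In addition, $\wh\om_{kj}^{(i)}\pc\om_{kj}^{(i)}$ and $\wh\fXi:=(\langle\wh\fv_j^{(1)},\wh\fv_\ell^{(2)}\rangle)_{j,\ell\le r}\pc\fXi$.
\end{thm}

\begin{cor}\label{cor:main}
Under Assumptions A--C, if $H_0^{(III,j)}$ holds for every $j\le r$, then
\[
T_{vk}\wk\sum_{j\le r,\,j\ne k}\big(\rho_1\om_{kj}^{(1)}+\rho_2\om_{kj}^{(2)}\big)Z_j^2 .
\]
\end{cor}

\begin{rmk}
The consistency of $\wh\fXi$ refers to the sign convention of Section~\ref{sec:one}. Any other choice multiplies some rows and columns of $\wh\fXi$ by $-1$. This does not change the estimated limit law, because the entries of $\fq_k$ are independent and symmetric.
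\end{rmk}

\section{Conclusion}\label{sec:conclusion}

The null distribution of the two-sample eigenvector statistic follows from a first-order expansion, a variance bound and a CLT in fixed dimension. The argument shows why the non-principal eigenvalues matter only through their sum, and why the non-principal eigenvectors of the two populations may be in any relative position. It relies on the factors being strong, as the original theorem does, and we make no claim about weak factors.

\bigskip
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}

Besides Markov's inequality and the usual rules for convergence in law, the eigenvector proofs use two textbook facts.
\begin{itemize}
\item \emph{Weyl's inequality.} The $j$th largest eigenvalues of symmetric matrices $\mathbf A$ and $\mathbf A'$ differ by at most $\|\mathbf A-\mathbf A'\|$.
\item \emph{Lyapunov's CLT.} For each $N$, let $\boldsymbol\xi_1,\ldots,\boldsymbol\xi_T$ be i.i.d.\ vectors of a fixed dimension, with mean zero, identity covariance and $\sup_N\E\|\boldsymbol\xi_1\|^4<\infty$. If $T\to\infty$, then $T^{-1/2}\sum_t\boldsymbol\xi_t\wk N(0,\fI)$.
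\end{itemize}

\section*{S1. Notations}

Assumptions A--C are in force, and $N$ is so large that $\lam_1>\cdots>\lam_{r+1}$. Let $\fz_{(j)}=(\fz_1[j],\ldots,\fz_T[j])^\mT$ be the time series of the $j$th standardized component. Write $\fz_{(k)}=s\sqrt T\,\fu$, where $s\ge0$ and $\|\fu\|=1$; if $\fz_{(k)}=0$, let $\fu$ be the first coordinate vector. For $j\ne k$, put
\[
g_j=\langle\fu,\fz_{(j)}\rangle,\qquad a_j=\frac{\sqrt{\lam_k\lam_j}}{\lam_k-\lam_j}.
\]
Let $\fg=(g_j)_{j\le r,\,j\ne k}$ and $\fh=(g_j)_{j>r}$. Let $\fP$ and $\fQ$ be the deterministic matrices with columns $a_j\fv_j$ over these two index sets, so that $\sum_{j\ne k}a_jg_j\fv_j=\fP\fg+\fQ\fh$.

By Assumption A, $a_j^2\to\om_{kj}$ for $j\le r$, and $a_j^2=\lam_j/\lam_k+O(N^{-2})$ uniformly in $j>r$. Since the $\fv_j$ are orthonormal,
\begin{equation}\label{eq:PQ}
\|\fP\|_F=O(1),\qquad\|\fQ\|_F^2=\frac1{\lam_k}\sum_{j>r}\lam_j+o(1)=O(1),\qquad\|\fQ\|=\max_{j>r}a_j\to0 .
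\end{equation}
Finally, put $\fDe=\wh\fSi-\fSi$ and $\wh b=\sum_{j>r}\wh\lam_j/\wh\lam_k$.

\section*{S2. Some preliminary results}

\begin{lem}\label{lem:scores}
Given $\fz_{(k)}$, the $g_j$ are independent, with mean zero, variance one and fourth moment at most $K+3$. Unconditionally, $s\pc1$ and $\fg\wk N(0,\fI_{r-1})$.
\end{lem}

\begin{proof}
All the variables $\fz_t[j]$ are independent. Given $\fz_{(k)}$, the unit vector $\fu$ is fixed, and the sums $g_j=\sum_t\fu[t]\fz_t[j]$ involve disjoint sets of these variables. Each has mean zero, variance one and fourth moment at most $K\sum_t\fu[t]^4+3\le K+3$.

Next, $s^2=T^{-1}\sum_t\fz_t[k]^2$ has mean one and variance at most $K/T$, so $s\pc1$. Lastly,
\[
s\fg=T^{-1/2}\sum_{t=1}^T\big(\fz_t[k]\fz_t[j]\big)_{j\le r,\,j\ne k}.
\]
The summands are i.i.d.\ with mean zero and identity covariance, and their entries have fourth moments at most $K^2$. Lyapunov's CLT completes the proof.
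\end{proof}

\begin{lem}\label{lem:linear}
The quantities $\|\fDe\|$, $|\tr\fDe|$ and $\max_j|\wh\lam_j-\lam_j|$ are $O_p(N/\sqrt T)$. Moreover,
\begin{equation}\label{eq:linear}
\wh b=\|\fQ\|_F^2+o_p(1)\qquad\text{and}\qquad\sqrt T(\wh\fv_k-\fv_k)=\fP\fg+\fQ\fh+o_p(1)=O_p(1).
\end{equation}
\end{lem}

\begin{proof}
The matrix $\fDe$ is a centered average of the i.i.d.\ matrices $\fy_t\fy_t^\mT$, whose trace and Frobenius norm both equal $\|\fy_t\|^2$. Hence $\E\|\fDe\|_F^2$ and $\E(\tr\fDe)^2$ are at most
\[
\E\|\fy_1\|^4/T\le K(\tr\fSi)^2/T=O(N^2/T).
\]
With Weyl's inequality, this proves the first claim. It follows that the numerator and denominator of $\wh b=(\tr\wh\fSi-\sum_{j\le r}\wh\lam_j)/\wh\lam_k$ are within $o_p(N)$ of their population values. So $\wh b=\|\fQ\|_F^2+o_p(1)$ by \eqref{eq:PQ}.

For the eigenvector, set
\[
\fR=\sum_{j\ne k}\frac{\fv_j\fv_j^\mT}{\lam_k-\lam_j},\qquad\fF=\fDe-(\wh\lam_k-\lam_k)\fI,\qquad c=\langle\wh\fv_k,\fv_k\rangle\in[0,1].
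\]
As $\|\fR\|=O(1/N)$, we have $\|\fR\fF\|=O_p(T^{-1/2})$. The eigenvector equation reads $(\lam_k\fI-\fSi)\wh\fv_k=\fF\wh\fv_k$, and multiplying it by $\fR$ gives
\[
\wh\fv_k-c\,\fv_k=\fR\fF\wh\fv_k .
\]
Taking norms, $1-c\le1-c^2=O_p(1/T)$, and so $\wh\fv_k-\fv_k=O_p(T^{-1/2})$. We may therefore replace $c$ by $1$ on the left and $\wh\fv_k$ by $\fv_k$ on the right, at a cost of $O_p(1/T)$. For $j\ne k$ we have $\fv_j^\mT\fF\fv_k=\fv_j^\mT\wh\fSi\fv_k=\sqrt{\lam_j\lam_k/T}\,s\,g_j$. Thus
\[
\sqrt T(\wh\fv_k-\fv_k)=\sqrt T\,\fR\fF\fv_k+o_p(1)=s(\fP\fg+\fQ\fh)+o_p(1).
\]
The left side is $O_p(1)$ and $s\pc1$, so the factor $s$ can be dropped.
\end{proof}

The last lemma is a form of the standard variance bound for quadratic forms.

\begin{lem}\label{lem:var}
Let $(\fg,\fh)$ be any random vector whose entries are independent, with mean zero, variance one and fourth moment at most $L$, where $L\ge4$. For any deterministic matrices $\fP$ and $\fQ$ of matching sizes,
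\[
\E\Big(\|\fP\fg+\fQ\fh\|^2-\|\fP\fg\|^2-\|\fQ\|_F^2\Big)^2\le L\,\|\fQ\|^2\big(\|\fP\|_F^2+\|\fQ\|_F^2\big).
\]
\end{lem}

\begin{proof}
The variable being squared is
\[
2\sum_{j,\ell}[\fP^\mT\fQ]_{j\ell}\,\fg[j]\fh[\ell]+2\sum_{j<\ell}[\fQ^\mT\fQ]_{j\ell}\,\fh[j]\fh[\ell]+\sum_j[\fQ^\mT\fQ]_{jj}\,(\fh[j]^2-1).
\]
All these terms are centered and pairwise uncorrelated, so its second moment is at most $L(\|\fP^\mT\fQ\|_F^2+\|\fQ^\mT\fQ\|_F^2)$. Now use $\|\mathbf A^\mT\fQ\|_F\le\|\mathbf A\|_F\|\fQ\|$.
\end{proof}

\section*{S3. Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma~\ref{lem:linear}, applied to each principal index $j$, gives $\wh\lam_j^{(i)}/N\pc\theta_j^{(i)}$ and $\wh\fv_j^{(i)}-\fv_j^{(i)}=o_p(1)$. This proves the consistency of $\wh\om_{kj}^{(i)}$ and $\wh\fXi$.

Changing the signs of $\fv_k^{(2)}$ and $\fz_{(k)}^{(2)}$ together affects neither the data nor $\fXi_{-k}$, so we may assume that $\fv_k^{(1)}=\fv_k^{(2)}$. Join the two samples by setting
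\[
\fP=\Big(\sqrt{\tfrac N{T_1}}\,\fP^{(1)},\ -\sqrt{\tfrac N{T_2}}\,\fP^{(2)}\Big),\qquad
\fg=\begin{pmatrix}\fg^{(1)}\\ \fg^{(2)}\end{pmatrix},
\]
and define $\fQ$ and $\fh$ in the same way. By \eqref{eq:PQ}, we still have $\|\fP\|_F+\|\fQ\|_F=O(1)$ and $\|\fQ\|\to0$. By Lemma~\ref{lem:scores} and the independence of the samples, Lemma~\ref{lem:var} applies with $L=K+3$, conditionally on $\fz_{(k)}^{(1)}$ and $\fz_{(k)}^{(2)}$. Its bound is deterministic and tends to zero.

With probability tending to one, $\langle\wh\fv_k^{(1)},\wh\fv_k^{(2)}\rangle>0$. On this event, \eqref{eq:linear} and then Lemma~\ref{lem:var} give
\begin{align*}
2N\Big(1-\big|\langle\wh\fv_k^{(1)},\wh\fv_k^{(2)}\rangle\big|\Big)
=N\big\|\wh\fv_k^{(1)}-\wh\fv_k^{(2)}\big\|^2
&=\|\fP\fg+\fQ\fh\|^2+o_p(1)\\
&=\|\fP\fg\|^2+\|\fQ\|_F^2+o_p(1).
\end{align*}
Also by \eqref{eq:linear}, the term subtracted in \eqref{eq:stat} is
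\[
\frac N{N-r}\sum_{i=1}^2\frac N{T_i}\,\wh b^{(i)}=\sum_{i=1}^2\frac N{T_i}\|\fQ^{(i)}\|_F^2+o_p(1)=\|\fQ\|_F^2+o_p(1).
\]
Hence $T_{vk}=\|\fP\fg\|^2+o_p(1)$.

Now $\fP\fg$ is a linear combination of the $2(r-1)$ vectors $\fv_j^{(1)}$ and $-\fv_j^{(2)}$, $j\le r$, $j\ne k$, with coefficients $\sqrt{N/T_i}\,a_j^{(i)}g_j^{(i)}$. By Lemma~\ref{lem:scores} and the independence of the samples, the vector of coefficients converges in law to $N(0,\fD_k)$. The Gram matrix of the $2(r-1)$ vectors converges to the block matrix in the theorem. So $\|\fP\fg\|^2$ has the stated limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Choose signs so that $\fv_j^{(1)}=\fv_j^{(2)}$ for all $j\le r$. Then $\fXi=\fI_r$, and the limit in Theorem~\ref{thm:main} is the squared norm of the difference between the two halves of $\fq_k$. This difference has independent $N(0,\rho_1\om_{kj}^{(1)}+\rho_2\om_{kj}^{(2)})$ entries.
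\end{proof}

\section*{S4. Proof of Theorem \ref{thm:vector}}

\begin{proof}
We return to one sample. Since $c=\langle\wh\fv_k,\fv_k\rangle\pc1$, \eqref{eq:PQ}, \eqref{eq:linear} and Lemma~\ref{lem:var}, applied given $\fz_{(k)}$, yield
\[
T(1-c^2)=\frac{1+c}2\,T\|\wh\fv_k-\fv_k\|^2=\|\fP\fg\|^2+\wh b+o_p(1).
\]
The centering in the theorem lies between $\wh b$ and $\wh b\,(1-\wh\lam_{r+1}/\wh\lam_k)^{-2}$. It therefore equals $\wh b+o_p(1)$, because $\wh b=O_p(1)$ and $\wh\lam_{r+1}/\wh\lam_k\pc0$ by Lemma~\ref{lem:linear}. By Lemma~\ref{lem:scores}, $\|\fP\fg\|^2=\sum_{j\le r,\,j\ne k}a_j^2g_j^2$ has the stated limit. The consistency of $\wh\om_{kj}$ follows from $\wh\lam_j/N\pc\theta_j$.
\end{proof}

\section*{S5. Proofs of Theorems \ref{thm:value}, \ref{thm:ratio}, \ref{thm:testvalue} and \ref{thm:testratio}}

Nothing in this section is needed for the eigenvector results. Put $\zeta_j=T^{-1/2}\sum_t(\fz_t[j]^2-1)$, so that $\fv_j^\mT\fDe\fv_j=\lam_j\zeta_j/\sqrt T$. The $\zeta_j$ are independent and centered, with variance at most $K$.

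\begin{proof}[Proof of Theorem \ref{thm:value}]
The identity $(\wh\lam_k-\lam_k)\langle\fv_k,\wh\fv_k\rangle=\fv_k^\mT\fDe\wh\fv_k$ and Lemma~\ref{lem:linear} give, for each $k\le r$,
\begin{equation}\label{eq:value}
\wh\lam_k-\lam_k=\lam_k\zeta_k/\sqrt T+O_p(N/T).
\end{equation}
Assumption D implies Lindeberg's condition for $\zeta_k$, so $\zeta_k\wk N(0,\sigma_k^2)$. Independence gives the joint limit.

Next, $|\wh\fv_k^\mT\fy_t-\sqrt{\lam_k}\,\fz_t[k]|\le\|\wh\fv_k-\fv_k\|\,\|\fy_t\|$ and $T^{-1}\sum_t\|\fy_t\|^4=O_p(N^2)$. By Minkowski's inequality,
\[
\bigg(\frac1{T\lam_k^2}\sum_t(\wh\fv_k^\mT\fy_t)^4\bigg)^{1/4}=\bigg(\frac1T\sum_t\fz_t[k]^4\bigg)^{1/4}+o_p(1).
\]
The average on the right tends to $1+\sigma_k^2$ in probability, by the weak law of large numbers for uniformly integrable arrays. Since $\wh\lam_k/\lam_k\pc1$, we obtain $\wh\sigma_k^2\pc\sigma_k^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
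As $r>1$, the ratio $\tau_k/N$ is bounded away from zero and infinity. It suffices to argue along subsequences, so we may assume that it converges. We have $\tr\fDe=\sum_j\lam_j\zeta_j/\sqrt T$, and the part of this sum with $j>r$ has variance at most $KC_0^2N/T=O(1)$. By \eqref{eq:value}, $\wh\tau_k-\tau_k=\sum_{j\le r,\,j\ne k}\lam_j\zeta_j/\sqrt T+O_p(1)$. Hence
\begin{equation}\label{eq:ratio}
\sqrt T\bigg(\frac{\wh\lam_k}{\wh\tau_k}-\frac{\lam_k}{\tau_k}\bigg)
=\frac{\lam_k}{\wh\tau_k}\sqrt T\bigg(\frac{\wh\lam_k}{\lam_k}-\frac{\wh\tau_k}{\tau_k}\bigg)
=\frac{\lam_k}{\tau_k}\bigg(\zeta_k-\sum_{j\le r,\,j\ne k}\frac{\lam_j}{\tau_k}\zeta_j\bigg)+o_p(1).
\end{equation}
The right side has a centered normal limit, and $\wh\sigma_{-k}^2$ converges in probability to its variance by Theorem~\ref{thm:value}. This variance is positive unless all the $\sigma_j$ vanish.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:testvalue} and \ref{thm:testratio}]
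Under $H_0^{(I,k)}$, \eqref{eq:value} shows that the numerator of $T_{\lam k}$ is $\zeta_k^{(1)}/\sqrt{T_1}-\zeta_k^{(2)}/\sqrt{T_2}+o_p(N^{-1/2})$. Under $H_0^{(II,k)}$, the ratio $\lam_k/\tau_k$ is the same in both populations. Pass to a subsequence on which both $\tau_k^{(i)}/N$ converge, and apply \eqref{eq:ratio} to each sample. In either case, $\sqrt N$ times the numerator converges in law to a difference of independent centered normal variables. Moreover, $\sqrt N$ times the denominator converges in probability to the standard deviation of that difference, which is positive.
\end{proof}

\begin{rmk}\label{rmk:D}
Uniform integrability cannot be dropped from Assumption D. Let $\fz_1[k]$ be symmetric, with $\fz_1[k]^2=1+T$ with probability $1/(1+T^2)$ and $\fz_1[k]^2=1-1/T$ otherwise. Then $\E\fz_1[k]^2=1$ and $\E\fz_1[k]^4=2$ for every $N$, but $\zeta_k=-T^{-1/2}$ with probability tending to one. By \eqref{eq:value}, which uses only Assumptions A--C, $\sqrt T(\wh\lam_k/\lam_k-1)$ tends to zero in probability rather than to $N(0,1)$.
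\end{rmk}

\end{document}
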